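# A short proof that Sobolev images have unique tangents almost everywhere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badger, Krandel and Vellis proved that the image of an $n$-ball under a continuous Sobolev map with exponent $p>n$ has a unique tangent at almost every point. The tangent is an $n$-plane for Euclidean targets and an $n$-dimensional normed space for metric targets. We give one short proof of both statements from textbook facts. The main step applies the Lebesgue density theorem in the domain, to the sets $f^{-1}(f(U))$. This forces all sheets through a typical point of the image to be tangent to one another.

## 1. Introduction

Balls are closed, $\mathbb B$ is the unit ball of $\mathbb R^n$, and $|A|$ is Lebesgue measure. We write $\mathcal H^n$ for unnormalized Hausdorff measure. The packing premeasure is $P^n(S)=\lim_{\delta\to0}\sup\sum(2r_i)^n$, where the supremum is over disjoint balls centred in $S$ with radii $r_i\le\delta$. Packing measure is $\mathcal P^n(S)=\inf\{\sum P^n(S_j):S\subset\bigcup S_j\}$. A set is *negligible* if it is null for both $\mathcal H^n$ and $\mathcal P^n$.

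We use the same notions of convergence as [BKV]. Two subsets of a pointed metric space $(Z,o)$ are *$(R,\varepsilon)$-close* if every point of either set that lies in $B(o,R)$ is within $\varepsilon$ of the other set. Sets $E_r\subset\mathbb R^m$ converge to $T$ in the *Attouch–Wets* sense if, for all $R,\varepsilon>0$, they are $(R,\varepsilon)$-close to $T$ in $(\mathbb R^m,0)$ for all small $r$. Pointed metric spaces converge in the *Gromov–Hausdorff* sense if the same holds after pointed isometric embeddings into some $(Z,o)$, which may depend on $r,R,\varepsilon$.

Say that a subset $E$ of a metric space $(X,d)$ is **flat at** $y\in E$ if, as $r\to0$:

- $(E,d/r,y)$ converges in the Gromov–Hausdorff sense to $(\mathbb R^n,\|\cdot\|,0)$ for some norm; and
- when $X=\mathbb R^m$, the sets $(E-y)/r$ converge in the Attouch–Wets sense to an $n$-plane $V$.

Tangents are the closed, respectively complete, limits along sequences $r_j\to0$. By uniqueness of limits (see [BBI, §8.1] for the metric case), flatness gives
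$$\operatorname{Tan}_{GH}(E,y)=\{[(\mathbb R^n,\|\cdot\|,0)]\},\qquad\text{and}\qquad \operatorname{Tan}_{AW}(E,y)=\{V\}\ \text{ if } X=\mathbb R^m.$$

**Theorem A** ([BKV, Theorems 1.1 and 1.2]). *Let $1\le n<p\le\infty$ and let $f:\mathbb B\to X$ be continuous. Suppose that $f\in N^{1,p}(\mathbb B,X)$, or that $X=\mathbb R^m$ and $f\in W^{1,p}(\mathbb B,\mathbb R^m)$. Then $f(\mathbb B)$ has finite $\mathcal H^n$ and $\mathcal P^n$ measure, and it is flat at all of its points outside a negligible set.*

### Previous work

For Lipschitz curves in $\mathbb R^m$, see Shaw and Vellis [SV, Theorem 1.1] and the related work of Alberti and Ottolini [AO]. The only proof of Theorem A that I know is that of [BKV, §§3–7]. It has three stages.

1. The image is rectifiable and has finite packing content. This uses the equivalence of three definitions of Sobolev maps, a Banach-valued extension theorem, a capacity estimate, and a theorem on Lusin's condition N.
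2. Rectifiable sets have approximate tangents. This uses a topological lemma in $\mathbb R^m$ and Kirchheim's structure theorem [K, Theorem 9] in metric spaces.
3. Approximate tangents are upgraded to true ones, through a theory of "expansive" sets and an infinite tree of Vitali covers.

The statement for $\mathcal P^n$-almost every point is asserted in the introduction of [BKV], but the proofs there are written for $\mathcal H^n$.

### What is new

The contribution is a direct proof of Theorem A, given in §§2–3. It uses no rectifiability theory, approximate tangents, area formula, capacity or extension theorem, and no result of [BKV]. Its key step, Lemma 2, is a pointwise criterion for flatness. The proof treats both kinds of target and both measures together. It also gives a version with no Sobolev or finite-measure hypothesis (Theorem B).

In §4, which is not needed for Theorem A, we recover the more general theorems of [BKV] on rectifiable spaces of finite packing content.

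### Tools

We use the Lebesgue differentiation and density theorems, basic properties of real-valued Sobolev functions, and the following three facts.

- **Morrey's inequality** [EG, §4.5]. If $n<p<\infty$ and $u\in W^{1,p}(B)$ is continuous on a ball $B\subset\mathbb R^n$ of radius $t$, then $\operatorname{osc}_Bu\le C(n,p)\,t^{1-n/p}\|\nabla u\|_{L^p(B)}$.
- **Calderón's theorem** [EG, §6.2]. Such a function is differentiable almost everywhere, with derivative equal to its weak gradient.
- **The $5r$-lemma** [H, Theorem 1.2]. A family of balls of bounded radii in a metric space has a disjoint subfamily whose fivefold enlargements cover the union of the family.

## 2. A pointwise criterion for flatness

In this section $f:\mathbb B\to X$ is any continuous map. We call $f$ *differentiable* at an interior point $x$ if there is a seminorm $s_x$ on $\mathbb R^n$ such that, as $r\to0$,
$$d(f(a),f(b))=s_x(a-b)+o(r)\quad\text{uniformly for }a,b\in B(x,r).\tag{1}$$
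When $X=\mathbb R^m$ we mean ordinary differentiability, which gives (1) with $s_x(v)=|Df(x)v|$. A point of differentiability is *regular* if $s_x$ is a norm, and *critical* otherwise.

Let $\mathcal U$ be the countable family of balls in $\mathbb B$ with rational centre and radius. By (1), each regular point $x$ lies in the interior of some $U_x\in\mathcal U$ such that
$$d(f(a),f(x))\ge\tfrac12s_x(a-x)\quad\text{for all }a\in U_x.\tag{2}$$

Say that a subset $A$ of a metric space $E$ **fills $E$ at** $y\in A$ if
$$\operatorname{dist}(z,A)=o(d(z,y))\quad\text{as }z\to y\text{ in }E.$$
In other words, $A$ is not porous at $y$. A measurable set fills $\mathbb R^n$ at each of its density points $y$, because a ball $B(z,\varepsilon|z-y|)$ with $\varepsilon\le1$ occupies a fixed fraction of $B(y,2|z-y|)$.

The first lemma says that a set filled by a single sheet is flat. For Theorem A we only need the case $K=U_x$.

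**Lemma 1.** *Let $x$ be regular, let $K\subset U_x$ fill $\mathbb R^n$ at $x$, and let $f(K)\subset E\subset X$. If $f(K)$ fills $E$ at $y=f(x)$, then $E$ is flat at $y$.*

*Proof.* Fix $R>0$. Put $D_r=\{v:x+rv\in K,\ s_x(v)\le4R\}$ and $\phi_r(v)=f(x+rv)$. The following hold uniformly as $r\to0$.

(a) The map $\phi_r:(D_r,s_x)\to(E,d/r)$ sends $0$ to $y$ and changes distances by $o(1)$. This follows from (1).

(b) Every $v$ with $s_x(v)\le R$ is within $o(1)$ of $D_r$, since $K$ fills $\mathbb R^n$ at $x$.

(c) Every $z\in E\cap B(y,Rr)$ is within $o(r)$ of $\phi_r(D_r)$. Indeed, $z$ is within $o(r)$ of some $f(a)$ with $a\in K$, and then (2) gives $s_x(a-x)\le4Rr$ for small $r$.

If $X=\mathbb R^m$, then $(\phi_r(v)-y)/r=Df(x)v+o(1)$ on $D_r$. So (b) and (c) give Attouch–Wets convergence to the $n$-plane $Df(x)\mathbb R^n$.

For any $X$, (a)–(c) are the usual criterion for Gromov–Hausdorff convergence to $(\mathbb R^n,s_x,0)$. Explicitly, let $\eta=\eta(r)\to0$ be a positive bound for the error in (a). Extend $s_x$ and $d/r$ to a metric on $\mathbb R^n\sqcup E$ by taking the distance from $u\in\mathbb R^n$ to $z\in E$ to be
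$$\inf_{v\in D_r}\big[s_x(u-v)+\eta+d(\phi_r(v),z)/r\big].$$
Embed this space isometrically in a Banach space, and translate one piece by a vector of length $\eta$ so that the base points agree. By (b) and (c), the two pieces are $(R,o(1))$-close. ∎

Several sheets of the image may pass through one point. To compare them, consider the compact sets
$$K_U=f^{-1}(f(U)),\qquad U\in\mathcal U.$$
Call a point of $\mathbb B$ **good** if it is regular and is a density point of every $K_U$ that contains it. Since $\mathcal U$ is countable, almost every regular point is good.

**Lemma 2.** *If $y\in f(\mathbb B)$ and every point of $f^{-1}(y)$ is good, then $f(\mathbb B)$ is flat at $y$.*

*Proof.* Choose $x\in f^{-1}(y)$ and put $U=U_x$. By Lemma 1, it suffices to show that $f(U)$ fills $f(\mathbb B)$ at $y$. If it does not, there are $\varepsilon>0$ and $w_j\in\mathbb B$ with $f(w_j)\to y$ and
$$\operatorname{dist}(f(w_j),f(U))>\varepsilon\,d(f(w_j),y)>0.\tag{3}$$
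By compactness we may assume $w_j\to w$. Then $f(w)=y$, so $w$ is good and belongs to $K_U$. Hence $w$ is a density point of $K_U$, and there are $w_j'\in K_U$ with $|w_j'-w_j|=o(|w_j-w|)$. Since $f(w_j')\in f(U)$, applying (1) at $w$ gives
$$\operatorname{dist}(f(w_j),f(U))\le d(f(w_j),f(w_j'))=o(|w_j-w|).$$
But $w$ is regular, so $d(f(w_j),y)\ge c|w_j-w|$ for some $c>0$ and all large $j$. This contradicts (3). ∎

## 3. Almost every fibre is good

Let $f$ be as in Theorem A. Choose $(q_k)$ dense in the compact set $f(\mathbb B)$ and put $f_k=d(f(\cdot),q_k)$. Then
$$d(f(a),f(b))=\sup_k|f_k(a)-f_k(b)|,\qquad f_k\in W^{1,p},\qquad|\nabla f_k|\le g\ \text{ a.e.},\tag{4}$$
for a single $g\in L^p(\mathbb B)$. If $f\in W^{1,p}(\mathbb B,\mathbb R^m)$, take $g=|Df|$.

If $f\in N^{1,p}$, there is by definition a Borel function $0\le\rho\in L^p$ with $d(f(\gamma(0)),f(\gamma(1)))\le\int_\gamma\rho$ for all rectifiable curves outside a family of $p$-modulus zero. Adding to $\rho$ a nonnegative $L^p$ function with infinite integral on every curve of that family removes the exceptions. Each $f_k$ is then absolutely continuous on almost every line parallel to an axis, with $|\partial_if_k|\le\rho$ almost everywhere. So (4) holds with $g=\sqrt n\,\rho$ [EG, §4.9].

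We will use only (4). As $L^\infty(\mathbb B)\subset L^{n+1}(\mathbb B)$, we may assume $p<\infty$. Morrey's inequality for the $f_k$ gives, for every ball $B\subset\mathbb B$ of radius $t$,
$$(\operatorname{diam}f(B))^n\le C^n(t^n)^{1-n/p}\Big(\int_Bg^p\Big)^{n/p}\le\nu(B),\tag{5}$$
where $\nu$ is the finite measure $C'(n,p)(1+g^p)\,dx$ on $\mathbb B$.

**Lemma 3.** *(i) For any continuous map $\mathbb B\to X$, the image of the set of critical points is negligible.*

*(ii) For $f$ as in Theorem A, the set $f(\mathbb B)$ has finite $\mathcal H^n$ and $\mathcal P^n$ measure, and $f(N)$ is negligible whenever $|N|=0$.*

*Proof.* Let $\lambda$ be a finite Borel measure on $\mathbb B$, and suppose that each point $y$ of a set $S\subset f(\mathbb B)$ satisfies
$$\lambda\big(f^{-1}(B(y,r))\big)\ge r^n\tag{6}$$
for all sufficiently small $r$, depending on $y$. We claim that
$$\mathcal H^n(S)\le10^n\lambda(\mathbb B),\qquad\mathcal P^n(S)\le2^n\lambda(\mathbb B).\tag{7}$$
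Disjoint balls have disjoint preimages, so any disjoint family of balls satisfying (6) has $\sum r_i^n\le\lambda(\mathbb B)$. The first bound now follows from the $5r$-lemma. For the second, let $S_j$ be the set of $y\in f(\mathbb B)$ satisfying (6) for all $r<1/j$. These sets are closed, increase with $j$, and cover $S$, and $P^n(S_j)\le2^n\lambda(\mathbb B)$. Since $\mathcal P^n$ is a measure on Borel sets, (7) follows.

(i) Let $x$ be critical and $y=f(x)$. The set $\{s_x<1\}$ contains a tube around a line, so it has infinite volume. For each $v$ in this set, $f(x+rv)\in B(y,r)$ for all small $r$. By Fatou's lemma, $r^{-n}|f^{-1}(B(y,r))|\to\infty$. So we may apply (7) with $\lambda=\varepsilon\,dx$ and let $\varepsilon\to0$.

(ii) We may assume $f$ is not constant. Fix $x\in\mathbb B$ and put $y=f(x)$. The balls
$$B_t=(1-t)x+t\mathbb B,\qquad0\le t\le1,$$
increase from $\{x\}$ to $\mathbb B$, and $\operatorname{diam}f(B_t)$ is continuous in $t$. Given $0<r\le\operatorname{diam}f(\mathbb B)$, choose $t$ with $\operatorname{diam}f(B_t)=r$. Then $B_t\subset f^{-1}(B(y,r))$, and $\nu(B_t)\ge r^n$ by (5). Thus (7) with $\lambda=\nu$ shows that both measures of $f(\mathbb B)$ are finite.

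If $|N|=0$, choose a relatively open $G\supset N$ with $\nu(G)<\varepsilon$. For $x\in N$ we have $B_\tau\subset G$ for some $\tau>0$. Since the balls are nested, the ball $B_t$ chosen above satisfies
$$\nu(G\cap B_t)\ge\min\{\nu(B_t),\nu(B_\tau)\}\ge r^n$$
for all small $r$. Apply (7) with $S=f(N)$ and $\lambda=\nu|_G$, and let $\varepsilon\to0$. ∎

**Lemma 4.** *A map $f$ as in Theorem A is differentiable almost everywhere.*

*Proof.* For $X=\mathbb R^m$ this is Calderón's theorem. In general, at almost every $z$ all the $f_k$ are differentiable, and
$$s_z(v)=\sup_k|\nabla f_k(z)\cdot v|\le g(z)|v|$$
is a seminorm. Seminorms form a separable space under the metric $\Delta(s,s')=\max_{|v|=1}|s(v)-s'(v)|$. Apply Lebesgue's theorem to $g^p$, and to $z\mapsto\Delta(s_z,\sigma)$ for a countable dense set of seminorms $\sigma$. For almost every interior point $x$ we obtain
$$\int_{B(x,2r)}g^p=O(r^n),\qquad\int_{B(x,2r)}\Delta(s_z,s_x)\,dz=o(r^n).\tag{8}$$
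Fix such an $x$ and $\delta\in(0,1)$, and let $a,b\in B(x,r)$ with $r$ small.

The vectors $\nabla f_k(x)$ form a bounded set, so finitely many of them are $\delta$-dense in it. Differentiating these finitely many $f_k$ at $x$ gives
$$d(f(a),f(b))\ge s_x(a-b)-2\delta r-o(r).$$

For $c\in B(x,r)$, let $\bar f_k(c)$ be the mean of $f_k$ over $B(c,\delta r)$. By Morrey's inequality and (8), $|\bar f_k(c)-f_k(c)|\le C_x\delta^{1-n/p}r$, with $C_x$ independent of $k,c,\delta,r$. The gradient of $\bar f_k$ is the corresponding mean of $\nabla f_k$. Hence, by (8),
$$|\nabla\bar f_k(c)\cdot v|\le\frac1{|B(c,\delta r)|}\int_{B(c,\delta r)}s_z(v)\,dz\le s_x(v)+o(1)|v|,$$
uniformly in $k$ and $c$. Integrating from $a$ to $b$ and taking the supremum over $k$ gives
$$d(f(a),f(b))\le s_x(a-b)+2C_x\delta^{1-n/p}r+o(r).$$
As $\delta$ is arbitrary, the two bounds prove (1). ∎

**Proof of Theorem A.** The measures of $f(\mathbb B)$ are finite by Lemma 3(ii). By Lemma 4 and the density theorem, every point of $\mathbb B$ outside a Lebesgue null set is good or critical. By Lemma 3, the points that are not good therefore have negligible image. At every other point of $f(\mathbb B)$, Lemma 2 gives flatness. ∎

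The Sobolev hypothesis entered only through Lemmas 3(ii) and 4. The same argument thus proves the following.

**Theorem B.** *Let $f:\mathbb B\to X$ be continuous and differentiable almost everywhere in the sense of §2. Suppose that $\mathcal H^n(f(N))=0$ whenever $|N|=0$. Then $f(\mathbb B)$ is flat at $\mathcal H^n$-almost every point.*

This does not conflict with [BKV, Example 8.4]: the spikes in that example prevent differentiability on its Cantor set, which has positive measure.

## 4. Rectifiable spaces of finite packing content

A metric space $E$ is *$n$-rectifiable* if countably many Lipschitz images of subsets of $[0,1]^n$ cover it up to an $\mathcal H^n$-null set. It has *finite $n$-packing content* if $\sum r_i^n$ is bounded over all disjoint families of balls with radii $r_i\le\operatorname{diam}E$. It does not matter whether these balls are taken in $E$ or in an ambient space, since halving the radii of balls disjoint in $E$ makes them disjoint in any ambient space.

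**Theorem C** ([BKV, Theorems 7.5 and 7.8]). *Let $E$ be a metric space or a subset of $\mathbb R^m$. If $E$ is $n$-rectifiable and has finite $n$-packing content, then it is flat at $\mathcal H^n$-almost every point.*

The following lemma takes the place of Lemma 2.

**Lemma 5.** *If $E$ has finite $n$-packing content, then every nonempty $A\subset E$ fills $E$ at $\mathcal H^n$-almost every point of $A$.*

*Proof.* Apply the $5r$-lemma to the balls $B(z,\operatorname{dist}(z,A)/10)$, $z\in E\setminus\overline A$. We get disjoint balls $B(z_i,r_i)$ with $\sum r_i^n<\infty$ such that each $z\in E\setminus\overline A$ lies in some $B(z_i,5r_i)$. For that $i$,
$$5r_i\le\operatorname{dist}(z,A)\le15r_i.$$

Suppose $A$ does not fill $E$ at $y\in A$. Then there are an integer $k\ge1$ and points $z\to y$ with $0<d(z,y)\le k\operatorname{dist}(z,A)$. The corresponding indices satisfy $r_i\to0$ and $d(y,z_i)\le20kr_i$. So $y$ lies in infinitely many of the balls $B(z_i,20kr_i)$. For fixed $k$, the set of such points is covered by every tail of this sequence of balls. It is $\mathcal H^n$-null because $\sum r_i^n<\infty$. ∎

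*Proof of Theorem C.* If $E\subset\mathbb R^m$, let $X=\mathbb R^m$. Otherwise embed $E$ isometrically in $X=\ell^\infty(E)$. After extending Lipschitz maps coordinatewise and rescaling their domains, we may cover almost all of $E$ by the images of countably many Lipschitz maps $f:\mathbb B\to X$. Fix one of them and put $F=f^{-1}(E)$.

The density theorem, applied to $\overline F$, shows that $F$ fills $\mathbb R^n$ at almost all of its points. By Lemmas 3 and 4, almost every $y\in f(F)$ therefore has a regular preimage $x$ at which $F$ fills $\mathbb R^n$. By Lemma 5, after discarding another null set, $f(F\cap U)$ fills $E$ at $y$ for every $U\in\mathcal U$ with $y\in f(F\cap U)$. Now apply Lemma 1 with $K=F\cap U_x$. ∎

## 5. Sources of the ideas

Examining all preimages of a typical point is familiar from the area formula and the theory of rectifiable curves. That a subset has the same tangents as the whole space at a density point is also well known; see [LD].

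The Hausdorff-measure statements in Lemma 3 are versions of Sard's theorem and Lusin's condition N. Inequality (5) is the Radó–Reichelderfer condition; see [LZ]. The idea of bounding the push-forward of $(1+g^p)\,dx$ from below on balls comes from [BKV, Theorem 4.2]. Here the nested balls $B_t$ replace the extension and capacity arguments used there.

I claim no novelty for the statement of Lemma 4, which is proved to keep the argument self-contained. For Lipschitz maps it is Kirchheim's differentiability theorem [K, Theorem 2]. The formula for $s_x$ follows Ambrosio and Kirchheim [AK], and [EGH] is a recent exposition. For approximate differentiability of Sobolev maps, see [LW, §4].

The principle behind Lemma 5, that finite packing content rules out porosity, is due to [BKV, §5]. Here a single covering and a Borel–Cantelli argument replace their iterated construction.
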